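\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A calibration for the extinction time]{A calibration proof of the sharp dynamical isoperimetric principle for mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
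We give a short proof of the sharp extinction time estimate of Choi, Du, Park and Youn: a level set flow or an integral Brakke flow that starts from the boundary of a smooth bounded domain $\Omega\subset\R^{n+1}$ has extinction time at most
\[
\frac1{2n}\left(\frac{P(\Omega)}{|\Sn|}\right)^{\frac2n},
\]
and only the shrinking round sphere attains this value. An explicit minimization over the space-time track of the flow produces a bounded vector field with nonpositive divergence, whose flux at infinity detects the extinction time. The estimate is then the divergence theorem, and rigidity follows from one first variation of the initial hypersurface. No Minkowski or Sobolev inequality, minimizing hull, or regularity theory for weak flows is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed hypersurface moving by mean curvature loses area and disappears in finite time, and this makes the flow a natural tool for geometric inequalities. Topping \cite{Top98} and Schulze \cite{Sch08} derived sharp isoperimetric inequalities from curve shortening and from flows by powers of the mean curvature. Hershkovits \cite{Her17} bounded the size of the space-time track of the flow by the initial area, with an extinction time estimate as a main step.

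We recall what is known about the extinction time of the flow out of a domain $\Omega\subset\R^{n+1}$ of perimeter $P(\Omega)$. Giga and Yama-uchi \cite{GY93} found the lower bound $2(|\Omega|/P(\Omega))^2$. Evans and Spruck \cite{ES92} gave an upper bound $C_nP(\Omega)^{2/n}$. Brandolini, Cicalese, Nitsch and Trombetti \cite{BCNT07} identified the best constant for mean convex flows that stay smooth until they vanish. The general case, with rigidity, was settled by Choi, Du, Park and Youn \cite{CDPY26}.

The proof in \cite{CDPY26} follows the area along the flow. It replaces $\Omega$ by its minimizing hull, approximates the hull by smooth mean convex domains, and carries the Minkowski inequality of \cite{AFM22} across singular times by elliptic regularization and partial regularity. The equality case requires an Alexandrov theorem for sets of finite perimeter. More recently, Case and Mengesha \cite{CM26} proved the sharp lower bound for $\int H^2$ in terms of area on smooth closed submanifolds, by solving a Yamabe-type problem. This gives the sharp bound for the first singular time; to go past singularities one needs in addition a varifold version or an approximation argument.

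The purpose of this paper is to prove the theorem of \cite{CDPY26} directly from the avoidance principle. The estimate is obtained without following the area of the time slices, so the singularities of the flow play no role.

\subsection{Main results}
Throughout, $n\ge1$. The weak flows are defined in Section \ref{sec:prelim}.

\begin{theorem}[Sharp extinction time, {\cite[Theorem 1.1]{CDPY26}}]\label{thm:main}
Let $\Omega\subset\R^{n+1}$ be a smooth bounded domain. Denote by $\{K_t\}$ the level set flow of $\overline\Omega$, and by $\{\mu_t\}$ any integral Brakke flow with $\mu_0=\cH^n\llcorner\partial\Omega$. Put $T_{\rm ext}=\inf\{t:K_t=\varnothing\}$ and $T^B_{\rm ext}=\inf\{t:\mu_t=0\}$. Then
\begin{equation}\label{eq:main}
T^B_{\rm ext}\le T_{\rm ext}\le T_*:=\frac1{2n}\left(\frac{P(\Omega)}{|\Sn|}\right)^{\frac2n}.
\end{equation}
Moreover, $T_{\rm ext}=T_*$ exactly when $\Omega$ is a round ball, and $T^B_{\rm ext}=T_*$ exactly when $\Omega$ is a round ball and $\{\mu_t\}$ is the shrinking sphere with multiplicity one.
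\end{theorem}

Both the estimate and its rigidity come from the following statement, which needs no regularity of the initial set. We write $N_\ell(K)=\{x:\dist(x,K)<\ell\}$.

\begin{theorem}[Area needed to enclose a neighborhood]\label{thm:nbhd}
Let $\{K_t\}$ be a weak set flow with $K_0$ compact and nonempty, and let $T$ be its extinction time. If $\ell>0$ and $E\supset N_\ell(K_0)$ is a bounded set of finite perimeter, then
\begin{equation}\label{eq:nbhd}
P(E)\ge|\Sn|\bigl(\ell+\sqrt{2nT}\bigr)^n .
\end{equation}
\end{theorem}

\begin{remark}
The same construction gives the $L^p$-estimates for the arrival time in \cite[Theorem 1.5]{CDPY26}; see Remark \ref{rem:volume}. We do not reprove the separate parabolic isoperimetric inequality \cite[Theorem 1.7]{CDPY26}.
\end{remark}

\subsection{Proof strategy}\label{sec:strategy}
We begin with a formal computation, which serves only as motivation. Suppose that the flow is smooth and moves inward, and define $v\ge1$ outside $\Omega$ by
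\begin{equation}\label{eq:toy}
v(x)^2=1+\min_{0<t\le T}\frac{\dist(x,K_t)^2}{2nt}.
\end{equation}
For the ball $B_\rho(0)$ this is $v=|x|/\rho$. Let the minimum be attained at a time $t<T$, let $y\in K_t$ be nearest to $x$, and put $r=|x-y|$. Stationarity in $t$ says that $\partial K_t$ has mean curvature $H=r/(2t)$ at $y$. The level set of $v$ through $x$ touches $N_r(K_t)$ from outside. Its mean curvature is therefore at most that of the parallel hypersurface, and
\[
\Div\frac{\nabla v}{|\nabla v|}\le\frac{H}{1+rH/n}=\frac{n|\nabla v|}{v}.
\]
Equivalently, $X=v^{-n}\nabla v/|\nabla v|$ has nonpositive divergence. Its flux through $\partial\Omega$ is at most $P(\Omega)$, because $|X|\le1$. Its flux at infinity is $|\Sn|(2nT)^{n/2}$, because $v\sim|x|/\sqrt{2nT}$. This gives \eqref{eq:main}.

Two difficulties remain. First, a general flow may leave $\Omega$. The function \eqref{eq:toy} is constant on the region swept out, and $X$ is undefined there. Second, we need the equality case. We handle both by building a radius $a>0$ into \eqref{eq:toy}. Together with a small term linear in $t$, it keeps $\nabla v$ away from zero. It also produces the extra length $\ell$ in \eqref{eq:nbhd}, which forces an extremal $\partial\Omega$ to have constant mean curvature.

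Several ingredients are borrowed. Inf-convolution and semiconcavity are standard in the theory of viscosity solutions \cite{ES91}. Moving two points at proportional speeds, as in Lemma \ref{lem:pointwise}, is the device behind the convex envelopes of Alvarez, Lasry and Lions \cite{ALL97} and the parabolic Minkowski convolutions of Ishige, Liu and Salani \cite{ILS19}. The equation $\Div X=0$ is the level set equation of inverse mean curvature flow for $n\log v$, and the flux argument mirrors the exponential area growth in Huisken--Ilmanen \cite{HI01}, although we never solve that equation. As in \cite{CDPY26}, the rigidity proof ends with Alexandrov's theorem and a constancy argument for the multiplicity. To our knowledge, the new point is the explicit formula \eqref{eq:v}, which turns any weak mean curvature flow into a barrier for inverse mean curvature flow.

\subsection{Outline of proof}
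Section \ref{sec:prelim} lists the standard facts that we quote. Section \ref{sec:inf} constructs $v$, and Section \ref{sec:cal} proves that $\Div X\le0$. Section \ref{sec:proof} deduces both theorems and ends with some remarks and problems.

\subsection*{AI disclosure}
The argument and the text of this paper were produced by an AI model.

\section{Preliminaries}\label{sec:prelim}

The symbols $\nabla$ and $D^2$ denote spatial derivatives. Where $\nabla f\neq0$, we write
\[
Lf=\tr\bigl(D^2f|_{(\nabla f)^\perp}\bigr)=|\nabla f|\Div\frac{\nabla f}{|\nabla f|}.
\]
The mean curvature $H$ is normalized so that the boundary of the unit ball has $H=n$.

\begin{definition}[{cf. \cite[Section 10]{Ilm94}, \cite{HW23}}]
A closed set $\cK\subset\R^{n+1}\times[0,\infty)$ with time slices $K_t$ is a \emph{weak set flow} if every smooth mean curvature flow of closed embedded hypersurfaces that is disjoint from $K_t$ at some time $t\ge0$ remains disjoint from it afterwards. The \emph{level set flow} of a closed set $K$ is the weak set flow with initial slice $K$ that contains all weak set flows starting inside $K$.
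\end{definition}

\begin{lemma}[{\cite{ES91,Ilm94,HW23}}]\label{lem:wsf}
Let $\cK$ be a weak set flow with $K_0$ compact and nonempty.
\begin{enumerate}
\item The set $\cK$ is compact. If $(y,t)\in\cK$, $0\le\tau\le t$ and $x\in\R^{n+1}$, then some $y'\in K_{t-\tau}$ satisfies $|x-y'|^2\le|x-y|^2+2n\tau$.
\item Let $\Omega_t$, $0\le t\le t_1$, be the bounded regions enclosed by a smooth mean curvature flow. If $K_0\subset\overline\Omega_0$, then $K_t\subset\overline\Omega_t$. If $K_0\subset\partial\Omega_0$, then $K_t\subset\partial\Omega_t$.
\item Let $f$ be smooth near $(y_0,t_0)\in\cK$, where $t_0>0$. If $f|_\cK$ has a local maximum at $(y_0,t_0)$ and $\nabla f(y_0,t_0)\ne0$, then $Lf\le\partial_tf$ at $(y_0,t_0)$.
\end{enumerate}
\end{lemma}

Items (1) and (2) are comparison with spheres and with the classical flow. Item (3) is the avoidance principle for the local barrier $\{f\ge f(y_0,t_0)\}$. It is essentially the definition of weak set flow used in \cite{HW23}; see Section 4 there for this local form and Section 7 for the equivalence of the definitions. By (1), the times with $K_t\ne\varnothing$ form an interval $[0,T]$, and $T$ is the extinction time.

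\begin{definition}[{cf. \cite{Ilm94}}]
A family of Radon measures $\{\mu_t\}_{t\ge0}$ is an \emph{integral Brakke flow} if the following hold. For a.e.\ $t$, $\mu_t$ is the weight of an integral $n$-varifold with first variation $-\vec H\mu_t$, where $\vec H$ is normal $\mu_t$-a.e. The function $1+|\vec H|^2$ is locally integrable for $d\mu_t\,dt$. Finally, for $0\le t_1<t_2$ and $0\le f\in C^1_c(\R^{n+1}\times[t_1,t_2])$,
\begin{equation}\label{eq:brakke}
\int f\,d\mu_{t_2}-\int f\,d\mu_{t_1}\le\int_{t_1}^{t_2}\!\!\int\bigl(\partial_tf+\vec H\cdot\nabla f-|\vec H|^2f\bigr)\,d\mu_t\,dt .
\end{equation}
\end{definition}

\begin{lemma}[{\cite[10.7]{Ilm94}}]\label{lem:inclusion}
At every time, $\spt\mu_t$ lies in the level set flow of $\spt\mu_0$.
\end{lemma}

We also use two classical theorems of Alexandrov. A convex function, and hence a locally semiconcave one, has a second order Taylor expansion at almost every point \cite[Section 6.4]{EG}. A smooth, closed, connected, embedded hypersurface of $\R^{n+1}$ with constant mean curvature is a round sphere \cite{Ale62}.

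\section{Inf-convolution of the space-time track}\label{sec:inf}

In this section and the next, $\cK$ and $T$ are as in Theorem \ref{thm:nbhd}, and we fix $a>0$ and $\eps>0$ with $\eps T<1$. For $r\ge a$ and $t\ge0$, define $\alpha\ge0$ and $\Phi$ by
\begin{equation}\label{eq:Phi}
r=a\cosh\alpha+\sqrt{2nt}\,\sinh\alpha,\qquad \Phi(r,t)=\cosh\alpha .
\end{equation}
For $0\le r\le a$, set $\Phi(r,t)=1$. With $a=0$ we would get $\Phi^2=1+r^2/(2nt)$, as in \eqref{eq:toy}.

\begin{lemma}\label{lem:Phi}
The function $\Phi$ is continuous on $[0,\infty)^2$. On $\{r>a\}$ it is a smooth function of $(r,\sqrt t)$, with $\Phi_r>0$ and
\begin{equation}\label{eq:growth}
\frac{r}{a+\sqrt{2nt}}\le\Phi\le\frac{r+\sqrt{2nt}}{a+\sqrt{2nt}}.
\end{equation}
If $r>a$ and $t>0$, then with $\kappa=\sinh\alpha/\sqrt{2nt}>0$ we have
\begin{equation}\label{eq:identities}
\Phi\le1+\frac{(r-a)^2}{2nt},\qquad \Phi_t=-n\kappa\,\Phi_r,\qquad \frac{\Phi_r}{\Phi}=\frac{\kappa}{1+r\kappa}.
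\end{equation}
\end{lemma}

\begin{proof}
Put $b=\sqrt{2nt}$ and $J=a\sinh\alpha+b\cosh\alpha$. For $r>a$ we have $J>0$, so the implicit function theorem gives smoothness, with $\alpha_r=1/J$ and, if $t>0$, $\alpha_t=-n\kappa/J$. Thus $\Phi_r=\sinh\alpha/J$ and $\Phi_t=-n\kappa\Phi_r$. The last identity follows from $1+r\kappa=J\cosh\alpha/b$. Continuity along $r=a$ follows from $1\le\Phi\le r/a$. The bounds \eqref{eq:growth} follow from $\Phi-1\le\sinh\alpha\le\Phi$. The remaining bound follows from $\Phi\le1+\sinh^2\alpha$ and $b\sinh\alpha\le r-a$.
\end{proof}

We now define
\begin{equation}\label{eq:v}
v(x)=\min_{(y,t)\in\cK}\bigl\{\Phi(|x-y|,t)-\eps(T-t)\bigr\},\qquad W=\{x:\dist(x,K_0)>a\}.
\end{equation}
Since $\cK$ is compact, the minimum is attained and $v$ is continuous on $\R^{n+1}$. Also $v\ge1-\eps T>0$.

\begin{lemma}\label{lem:semiconcave}
If $x\in W$, every minimizer $(y,t)$ in \eqref{eq:v} satisfies $|x-y|>a$. The function $v$ is locally Lipschitz and locally semiconcave in $W$. At its points of differentiability in $W$,
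\begin{equation}\label{eq:grad}
\nabla v(x)=\Phi_r(|x-y|,t)\,\frac{x-y}{|x-y|},
\end{equation}
and $|\nabla v|$ is locally bounded away from zero.
\end{lemma}

\begin{proof}
Suppose that a minimizer has $|x-y|\le a$. Then $v(x)=1-\eps(T-t)$, and $t>0$ because $x\in W$. For small $\tau>0$, Lemma \ref{lem:wsf}(1) gives $y'\in K_{t-\tau}$ with $|x-y'|\le a+n\tau/a$. By the first bound in \eqref{eq:identities}, the competitor $(y',t-\tau)$ yields
\[
v(x)\le1+O(\tau^2)-\eps(T-t)-\eps\tau,
\]
which is a contradiction for small $\tau$.

As $x$ ranges over a compact subset of $W$, the triples $(x,y,t)$ with $(y,t)$ a minimizer for $x$ form a compact set, on which $|x-y|-a$ has a positive minimum. Hence each point of $W$ is the center of a ball $B\Subset W$ whose distance from all the minimizing $y$ for points of $B$ is at least some $a'>a$. By Lemma \ref{lem:Phi}, $v|_B$ is then the minimum of a family of smooth functions with uniformly bounded $C^2$ norms and with gradients uniformly bounded away from zero. So $v|_B$ is Lipschitz and semiconcave. Where $v$ is differentiable, its gradient is that of any member attaining the minimum.
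\end{proof}

\section{The calibration inequality}\label{sec:cal}

The following computation is the heart of the proof.

\begin{lemma}\label{lem:pointwise}
If $v$ has a second order Taylor expansion at $x_0\in W$, then $Lv\le n|\nabla v|^2/v$ at $x_0$.
\end{lemma}

\begin{proof}
Let $(y_0,t_0)$ be a minimizer for $x_0$, and write $x_0-y_0=r\nu$ with $|\nu|=1$ and $r>a$. When no argument is shown, $\Phi$, its derivatives and $\kappa$ are evaluated at $(r,t_0)$. For $\delta>0$, let $q$ be the second order Taylor polynomial of $v$ at $x_0$ minus $\delta|x-x_0|^2$. Then $\nabla q(x_0)=\Phi_r\nu$, and
\begin{equation}\label{eq:touch}
q(x)\le\Phi(|x-y|,t)-\eps(T-t)\qquad\text{for $x$ near $x_0$ and $(y,t)\in\cK$},
\end{equation}
with equality at $(x_0,y_0,t_0)$. We claim that
\begin{equation}\label{eq:claim}
Lq(x_0)\le n\Phi_r^2/\Phi .
\end{equation}
Since $|\nabla v(x_0)|=\Phi_r$ and $0<v(x_0)\le\Phi$, the lemma follows from this as $\delta\to0$.

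If $t_0=0$, then $|x-y_0|/a-\eps T$ touches $q$ from above at $x_0$. Hence $Lq(x_0)\le n/(ar)$, which is \eqref{eq:claim}.

If $t_0>0$, put $\theta=1+r\kappa$ and substitute $x=x_0+\theta(y-y_0)$ in \eqref{eq:touch}. We find that the restriction to $\cK$ of
\[
f(y,t)=q\bigl(x_0+\theta(y-y_0)\bigr)-\Phi\bigl(|r\nu+(\theta-1)(y-y_0)|,\,t\bigr)-\eps t
\]
has a local maximum at $(y_0,t_0)$. At that point, using \eqref{eq:identities},
\[
\nabla f=\Phi_r\nu\ne0,\qquad Lf=\theta^2Lq(x_0)-(\theta-1)^2\,\frac{n\Phi_r}{r},\qquad \partial_tf=n\kappa\Phi_r-\eps .
\]
Lemma \ref{lem:wsf}(3) therefore gives
\[
\theta^2Lq(x_0)\le n\kappa\Phi_r+nr\kappa^2\Phi_r=n\kappa\theta\,\Phi_r .
\]
Since $\kappa/\theta=\Phi_r/\Phi$ by \eqref{eq:identities}, this is \eqref{eq:claim}.
\end{proof}

Semiconcavity turns this pointwise inequality into a distributional one.

\begin{proposition}\label{prop:div}
The vector field $X=v^{-n}\nabla v/|\nabla v|$, defined a.e.\ in $W$, satisfies $|X|\le(1-\eps T)^{-n}$ and
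\begin{equation}\label{eq:div}
\int X\cdot\nabla\zeta\,dx\ge0
\end{equation}
for every Lipschitz function $\zeta\ge0$ with compact support in $W$.
\end{proposition}

\begin{proof}
The bound on $|X|$ is clear. By Lemma \ref{lem:semiconcave} and a partition of unity, we may assume that $\zeta$ is supported in an open ball on which $v$ is Lipschitz and semiconcave, with $|\nabla v|\ge c>0$ a.e. Choose a smooth convex function $F$ on $\R^{n+1}$ with $F(p)=|p|$ for $|p|\ge c/2$. Let $v_k$ be the standard mollifications of $v$, and put $X_k=v_k^{-n}\,\nabla F(\nabla v_k)$. Then
\[
\Div X_k=v_k^{-n}\tr\bigl(D^2F(\nabla v_k)\,D^2v_k\bigr)-nv_k^{-n-1}\,\nabla F(\nabla v_k)\cdot\nabla v_k .
\]
On $\spt\zeta$ this is bounded above uniformly in $k$, because $D^2F\ge0$, $D^2v_k\le CI$, $|\nabla v_k|\le C$ and $v_k\ge1-\eps T$.

At each point where $v$ has a second order expansion, $(v_k,\nabla v_k,D^2v_k)$ converges to $(v,\nabla v,D^2v)$. Hence $X_k\to X$ boundedly a.e., and by Lemma \ref{lem:pointwise}
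\[
\Div X_k\to v^{-n}\left(\frac{Lv}{|\nabla v|}-\frac{n|\nabla v|}{v}\right)\le0\qquad\text{a.e.}
\]
Dominated convergence and Fatou's lemma now give
\[
-\int X\cdot\nabla\zeta\,dx=\lim_{k\to\infty}\int\zeta\Div X_k\,dx\le0. \qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:nbhd}]
Construct $v$ and $X$ with $0<a<\ell$, and put $\rho=\sqrt{2nT}$. Mollifying the indicator function of $E$ at a scale less than $\ell-a$ gives $\phi\in C_c^\infty(\R^{n+1})$ with
\begin{equation}\label{eq:cutoff}
0\le\phi\le1,\qquad \phi=1\ \text{ near }\R^{n+1}\setminus W,\qquad \int|\nabla\phi|\,dx\le P(E).
\end{equation}
For large $R$, the function $\zeta=\min\{1,(R+1-|x|)_+\}-\phi$ is admissible in \eqref{eq:div}. Therefore
\begin{equation}\label{eq:flux}
\int_{B_{R+1}\setminus B_R}X\cdot\frac{x}{|x|}\,dx\le-\int X\cdot\nabla\phi\,dx\le\frac{P(E)}{(1-\eps T)^n}.
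\end{equation}
Since $\cK$ is bounded, \eqref{eq:grad} shows that $\nabla v/|\nabla v|=x/|x|+o(1)$ as $|x|\to\infty$. Using a point of $K_T\times\{T\}$ as a competitor in \eqref{eq:v}, we get $v(x)\le(|x|+C)/(a+\rho)$ for large $|x|$ from \eqref{eq:growth}. Thus
\[
X\cdot\frac{x}{|x|}\ge(1-o(1))\,\frac{(a+\rho)^n}{|x|^n}.
\]
Letting $R\to\infty$ in \eqref{eq:flux} gives $|\Sn|(a+\rho)^n\le(1-\eps T)^{-n}P(E)$. Finally let $\eps\to0$ and $a\to\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $T=T_{\rm ext}$ and $\rho=\sqrt{2nT}$.

\smallskip
\emph{The estimate.} Apply Theorem \ref{thm:nbhd} with $E=N_\ell(\overline\Omega)$ and let $\ell\to0$. As $\partial\Omega$ is smooth, this gives $P(\Omega)\ge|\Sn|\rho^n$, that is, $T\le T_*$. By Lemma \ref{lem:inclusion}, $\spt\mu_t\subset K_t$, so $T^B_{\rm ext}\le T$. A shrinking round sphere gives equality throughout \eqref{eq:main}.

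\smallskip
\emph{Rigidity for the level set flow.} Suppose that $P(\Omega)=|\Sn|\rho^n$, and put $h=n/\rho$. For small $s\ge0$, let $\Omega_s$ be the region enclosed by the classical mean curvature flow of $\partial\Omega$. Set $E_0=\Omega$, and $E_s=N_{2hs}(\overline\Omega_s)$ for $s>0$. For small $s\ge0$ the boundaries $\partial E_s$ form a smooth family, with initial outward normal velocity $2h-H$.

The weak set flow $t\mapsto K_{s+t}$ has extinction time $T-s$, and it starts inside $\overline\Omega_s$ by Lemma \ref{lem:wsf}(2). Theorem \ref{thm:nbhd} gives
\[
P(E_s)\ge|\Sn|\Bigl(2hs+\sqrt{\rho^2-2ns}\Bigr)^n .
\]
The two sides agree at $s=0$. Comparing their derivatives there, we obtain
\[
\int_{\partial\Omega}H(2h-H)\,d\cH^n\ge n|\Sn|\rho^{n-1}h=h^2P(\Omega),
\qquad\text{that is,}\qquad
\int_{\partial\Omega}(H-h)^2\,d\cH^n\le0 .
\]
So $H\equiv n/\rho$, and by Alexandrov's theorem each component of $\partial\Omega$ is a sphere of radius $\rho$. Since $P(\Omega)=|\Sn|\rho^n$, there is only one component, and $\Omega$ is a ball.

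\smallskip
\emph{Rigidity for the Brakke flow.} Suppose that $T^B_{\rm ext}=T_*$. Then $T=T_*$, so after a translation $\Omega=B_\rho(0)$. For $t<T$, let $S_t$ be the sphere of radius $\rho_t=\sqrt{\rho^2-2nt}$ about $0$. Then $\mu_t\neq0$, and $\spt\mu_t\subset S_t$ by Lemmas \ref{lem:inclusion} and \ref{lem:wsf}(2). For a.e.\ $t<T$ we thus have $\mu_t=m_t\,\cH^n\llcorner S_t$ with an integer-valued function $m_t$. Since $\vec H$ is normal,
\[
\int_{S_t}m_t\Div_{S_t}Y\,d\cH^n=0
\]
for every smooth field $Y$ tangent to $S_t$. Hence $m_t$ is a constant, $m_t\ge1$, and $\vec H$ is the mean curvature vector of $S_t$.

Given $0\le g\in C^1(\Sn)$, let $f(x,t)=\rho_t^{-n}g(x/|x|)$. On $S_t$ we have $\vec H\cdot\nabla f=0$ and $\partial_tf=n^2\rho_t^{-2}f=|\vec H|^2f$. We apply \eqref{eq:brakke} on compact subintervals of $[0,T)$, cutting $f$ off away from the spheres. It shows that $I(t)=\int f\,d\mu_t$ is nonincreasing on $[0,T)$. On the other hand, $I(0)=\int_{\Sn}g$, and $I(t)=m_t\int_{\Sn}g\ge I(0)$ for a.e.\ $t<T$. So $I$ is constant. As $g$ is arbitrary, $\mu_t=\cH^n\llcorner S_t$ for every $t<T$. By \eqref{eq:brakke} the total mass is nonincreasing, and it tends to $0$ as $t\uparrow T$. Hence $\mu_t=0$ for $t\ge T$.
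\end{proof}

\subsection{Some remarks and problems}
The proofs above do not depend on this subsection.

\begin{remark}
In the inequality \eqref{eq:main}, one may replace $P(\Omega)$ by $P(E)$ for any bounded set $E\supset\Omega$ of finite perimeter. The minimizing hull, used in \cite[Remark 1.4]{CDPY26}, is one such set. Indeed, let $\Psi_s$ be the flow of a smooth compactly supported vector field that points strictly outward along $\partial\Omega$. For $s>0$, the set $\Psi_s(E)$ contains a neighborhood of $\overline\Omega$, so Theorem \ref{thm:nbhd} applies to it, and $P(\Psi_s(E))\to P(E)$ as $s\to0$.
\end{remark}

\begin{remark}\label{rem:volume}
The same field controls the volume at all times. In the setting of Theorem \ref{thm:main}, write $P(\Omega)=|\Sn|R_0^n$, and define $r_t\ge0$ by $|K_t|=|B_{r_t}|$. We claim that
\begin{equation}\label{eq:volume}
r_t\le\sqrt{R_0^2-2nt}\qquad\text{for }0\le t\le T_{\rm ext}.
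\end{equation}
Take $E=N_\ell(\overline\Omega)$ and $\phi$ as in \eqref{eq:cutoff}. Given $\beta>0$ and $\lambda>\cosh\beta$, let $\psi$ be a smooth nonincreasing function equal to $1$ on $(-\infty,\cosh\beta]$ and to $0$ on $[\lambda,\infty)$. By \eqref{eq:growth}, $\zeta=(1-\phi)\psi(v)$ has compact support in $W$, and \eqref{eq:div} gives
\[
\int(1-\phi)\,|\nabla(\psi(v))|\,dx\le\Lambda\int\psi(v)\,|\nabla\phi|\,dx,\qquad\Lambda=\Bigl(\frac{\lambda}{1-\eps T}\Bigr)^n\ge1 .
\]
The function $w=\phi+\zeta$ has gradient $(1-\psi(v))\nabla\phi+(1-\phi)\nabla(\psi(v))$, so $\int|\nabla w|\le\Lambda P(E)$. Moreover $w=1$ on $\{v\le\cosh\beta\}$, which contains all points within distance $\sqrt{2nt}\sinh\beta$ of $K_t$. The coarea formula and the isoperimetric and Brunn--Minkowski inequalities yield
\[
|\Sn|\bigl(r_t+\sqrt{2nt}\sinh\beta\bigr)^n\le\Lambda P(E).
\]
Letting $\lambda\to\cosh\beta$ and $\eps,\ell\to0$, we get $r_t\le R_0\cosh\beta-\sqrt{2nt}\sinh\beta$. Taking the infimum over $\beta$ proves \eqref{eq:volume}.

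If $\Omega$ is mean convex with arrival time $u$, then $K_t=\{u\ge t\}$. By \eqref{eq:volume} and the layer-cake formula, for each $p>0$ the integral $\int u^p$ is at most its value for the ball $B_{R_0}$. Equality forces $T_{\rm ext}=T_*$, so that $\Omega$ is a ball. This recovers \cite[Theorem 1.5]{CDPY26}.
\end{remark}

\begin{remark}
We leave two problems open.
\begin{enumerate}
\item Can a formula like \eqref{eq:v} give the sharp decay of $P(K_t)$ for outward minimizing flows, and hence the parabolic isoperimetric inequality of \cite{CDPY26}?
\item The flux argument uses codimension one. Is there an analogous calibration in higher codimension?
\end{enumerate}
\end{remark}

\begin{thebibliography}{CDPY26}

\bibitem[AFM22]{AFM22} V. Agostiniani, M. Fogagnolo and L. Mazzieri, \emph{Minkowski inequalities via nonlinear potential theory}, Arch. Ration. Mech. Anal. 244 (2022).

\bibitem[Ale62]{Ale62} A. D. Alexandrov, \emph{A characteristic property of spheres}, Ann. Mat. Pura Appl. 58 (1962).

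\bibitem[ALL97]{ALL97} O. Alvarez, J.-M. Lasry and P.-L. Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. 76 (1997).

\bibitem[BCNT07]{BCNT07} B. Brandolini, M. Cicalese, C. Nitsch and C. Trombetti, \emph{A sharp estimate of the extinction time for the mean curvature flow}, Proc. Appl. Math. Mech. 7 (2007).

\bibitem[CDPY26]{CDPY26} B. Choi, W. Du, S. C. Park and J. Youn, \emph{Sharp dynamical isoperimetric principle for mean curvature flow}, arXiv:2610.10461.

\bibitem[CM26]{CM26} J. S. Case and D. Mengesha, \emph{The sharp $L^2$-Michael--Simon inequality}, arXiv:2610.12309.

\bibitem[EG92]{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem[ES91]{ES91} L. C. Evans and J. Spruck, \emph{Motion of level sets by mean curvature. I}, J. Differential Geom. 33 (1991).

\bibitem[ES92]{ES92} L. C. Evans and J. Spruck, \emph{Motion of level sets by mean curvature. III}, J. Geom. Anal. 2 (1992).

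\bibitem[GY93]{GY93} Y. Giga and K. Yama-uchi, \emph{On a lower bound for the extinction time of surfaces moved by mean curvature}, Calc. Var. Partial Differential Equations 1 (1993).

\bibitem[Her17]{Her17} O. Hershkovits, \emph{Isoperimetric properties of the mean curvature flow}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem[HI01]{HI01} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. 59 (2001).

\bibitem[HW23]{HW23} O. Hershkovits and B. White, \emph{Avoidance for set-theoretic solutions of mean-curvature-type flows}, Comm. Anal. Geom. 31 (2023); arXiv:1809.03026.

\bibitem[Ilm94]{Ilm94} T. Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. 108 (1994), no. 520.

\bibitem[ILS19]{ILS19} K. Ishige, Q. Liu and P. Salani, \emph{Parabolic Minkowski convolutions of viscosity solutions to fully nonlinear equations}, arXiv:1903.08676.

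\bibitem[Sch08]{Sch08} F. Schulze, \emph{Nonlinear evolution by mean curvature and isoperimetric inequalities}, J. Differential Geom. 79 (2008).

\bibitem[Top98]{Top98} P. Topping, \emph{Mean curvature flow and geometric inequalities}, J. Reine Angew. Math. 503 (1998).

\end{thebibliography}

\end{document}
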